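\documentclass[12pt,a4paper,oneside]{article}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\ims}{ims}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\htte}{ht}
\DeclareMathOperator{\cf}{cf}

\title{A short proof of the characterization of\\ Valdivia compact trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short and self-contained proof of Somaglia's characterization of the trees of height less than $\omega_2$ that are Valdivia compact in the coarse wedge topology. The embedding is given by one formula, with no induction on the height. The argument also yields a characterization valid for trees of any height. Moreover, we prove directly that $C(T)$ is a Plichko space when the height of $T$ is less than $\omega_1\cdot\omega_0$.
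\end{abstract}

\section{Introduction}

A rooted tree in which every chain has a supremum carries a natural compact topology, the coarse wedge topology \cite{Nyikos}. These spaces are a source of examples in the theory of Valdivia compacta and Plichko spaces. See \cite{Kalenda1} for a survey of that theory, and \cite{Kalenda2}, \cite{RS1}, \cite{RS2} for applications of trees to it.

J. Somaglia showed in \cite{Soma1} that trees of height at most $\omega_1+1$ are Valdivia, and that this fails at height $\omega_1+2$. In \cite[Theorem 3.2]{Soma2} he characterized the Valdivia trees of height less than $\omega_2$ by two conditions on the set $R$ of non-maximal points of cofinality $\omega_1$. The hard part is sufficiency. It is proved there by transfinite induction on the height. At a level of cofinality $\omega_1$, further transfinite recursions are used to cut and reassemble the separating families of the lower parts of the tree. We know of no other proof of the full theorem; \cite[Section 2]{RS1} mentions how technical the construction is, and points to \cite[Proposition 5.31]{Kalenda2} for a related one.

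The aim of this note is to prove that theorem without these inductions. We keep two ideas from \cite{Soma2}: the successors of points of $R$ are removed from the separating sets, and countably many meets below a point of $R$ are bounded below it. The difference is that we treat all levels at once. We attach to each $t\in R$ an interval ending at $t$, in such a way that each point of the tree lies in only finitely many of the intervals. The wedge above a point is then cut off at the ends of the intervals passing through that point, and the resulting sets define the embedding. We also prove the necessity part directly from the definition of a Valdivia compactum, including the assertions that \cite{Soma2} quotes from \cite{Soma1}. The only outside results used for the theorem are the compactness of the tree and the Stone--Weierstrass theorem.

The note is organized as follows. Section 2 fixes the notation for trees and contains a lemma on continuous functions. In Section 3 we prove the characterization and then comment on trees of height $\omega_2$. Section 4, which is independent of Section 3, gives a short proof of \cite[Theorem 4.3]{Soma2} on Plichko spaces.

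A compact Hausdorff space $K$ is \textit{Valdivia} if there is a continuous injection $h:K\to\R^\Gamma$, for some set $\Gamma$, such that $h(x)$ has countable support for all $x$ in a dense subset of $K$. Let $X$ be a Banach space and let $M\subset X$ have dense linear span. The functionals that vanish at all but countably many elements of $M$ form a \textit{$\Sigma$-subspace} of $X^*$. The space $X$ is \textit{$\lambda$-Plichko} if some $\Sigma$-subspace $\Lambda$ satisfies $\|x\|\leq\lambda\sup\{|\mu(x)|:\mu\in\Lambda,\ \|\mu\|\leq1\}$ for all $x\in X$, and \textit{Plichko} if this holds for some $\lambda$.

\section{Basic facts on trees}

By a \textit{tree} we always mean a partially ordered set $T$ with a least element, the root, in which each set $\hat t=\{s\in T:s\leq t\}$ is well-ordered and each chain has a supremum. Our notation follows \cite{Soma2}. The height $\htte(t)$ is the order type of $\hat t\setminus\{t\}$, and $\cf(t)$ is its cofinality. The points of height $\alpha$ form the level $\Lev_\alpha(T)$, and $\htte(T)$ is the index of the first empty level. We write $\ims(t)$ for the set of immediate successors of $t$, and $s\wedge t$ for $\max(\hat s\cap\hat t)$. Intervals such as $[s,t]$ and $(s,t]$ refer to the tree order. The \textit{wedge} at $t$ is $V_t=\{s\in T:s\geq t\}$. Any two wedges are nested or disjoint.

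Let $I$ consist of the root and the points of successor height. If $\cf(t)\geq\omega_1$, then every countable set of predecessors of $t$ has a strict upper bound $s\in I$ with $s<t$.

The \textit{coarse wedge topology} is generated by the wedges $V_s$, $s\in I$, and their complements. It is compact and Hausdorff \cite[Corollary 3.5]{Nyikos}. A point $t$ has a local base consisting of the sets
\begin{equation}\label{base}
V_s\setminus\bigcup_{r\in F}V_r,\qquad s\in I\cap\hat t,\quad F\subset\ims(t)\text{ finite}.
\end{equation}
The set \eqref{base} contains $s$, so $I$ is dense in $T$. The linear span of the indicator functions $1_{V_s}$, $s\in I$, is a self-adjoint algebra that contains the constants and separates points. By the Stone--Weierstrass theorem it is dense in $C(T)$.

\begin{lem}\label{functions}
Let $T$ be a tree and $f\in C(T)$.
\begin{enumerate}[$(a)$]
\item If $\cf(t)\geq\omega_1$, then $f$ is constant on $[s,t]$ for some $s\in I$ with $s<t$.
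\item Only countably many $t\in T$ have an immediate successor $r$ with $f(r)\neq f(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a countable $N\subset I$ such that $f$ lies in the closed span of $\{1_{V_s}:s\in N\}$. If $x\leq y$ and $(x,y]\cap N=\emptyset$, then each of these indicators has the same value at $x$ and $y$, so $f(x)=f(y)$. In $(a)$ we have $t\notin N$, and we take $s$ above $N\cap\hat t$. In $(b)$ the point $r$ must belong to $N$, and it determines $t$.
\end{proof}

\section{Characterization of Valdivia compact trees}

\begin{defn}
A subset of a topological space is \textit{$\omega_1$-relatively discrete} if it is the union of at most $\omega_1$ sets, each discrete in its relative topology.
\end{defn}

\begin{thm}[{\cite[Theorem 3.2]{Soma2}}]\label{main}
For a tree $T$ put
\[
R=\{t\in T:\cf(t)=\omega_1,\ \ims(t)\neq\emptyset\},
\]
and consider the conditions
\begin{enumerate}[$(i)$]
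\item $\ims(t)$ is finite for each $t\in R$;
\item $R\cap\Lev_\alpha(T)$ is $\omega_1$-relatively discrete whenever $\alpha<\omega_2$ and $\cf(\alpha)=\omega_1$.
\end{enumerate}
Then:
\begin{enumerate}[$(1)$]
\item A Valdivia tree $T$ satisfies $\htte(T)\leq\omega_2$, $(i)$ and $(ii)$.
\item A tree $T$ that satisfies $\htte(T)<\omega_2$, $(i)$ and $(ii)$ is Valdivia.
\end{enumerate}
\end{thm}

We begin with the first statement. Step 1 below is the argument of \cite[Proposition 3.2]{Soma1}, and Steps 2 and 3 are standard arguments about $\Sigma$-products.

\begin{proof}[Proof of Theorem \ref{main}, $(1)$]
Let $h=(f_\gamma)_{\gamma\in\Gamma}:T\to\R^\Gamma$ witness that $T$ is Valdivia, and put $S(x)=\{\gamma:f_\gamma(x)\neq0\}$. The set $D=\{x\in T:S(x)\text{ is countable}\}$ is dense and contains the limits of its convergent sequences.

\smallskip
\textit{Step 1: $D$ contains $I$ and every point with infinitely many immediate successors.} If $r_0,r_1,\dots\in\ims(t)$ are distinct, pick $x_n\in D\cap V_{r_n}$. By \eqref{base}, $x_n\to t$, so $t\in D$. A point of $I$ with finitely many immediate successors is isolated, so it is in $D$ too.

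\smallskip
\textit{Step 2: if $\cf(t)\geq\omega_1$, then $t\notin D$.} Otherwise, Lemma \ref{functions}$(a)$ gives points $s_0<s_1<\dots<t$, with $s_n\in I$, such that $f_\gamma$ is constant on $[s_{n+1},t]$ for each $\gamma$ in the countable set $S(t)\cup S(s_n)$. The sequence $(s_n)$ converges to its supremum $s$, and $s<t$. If $\gamma\in S(t)\cup\bigcup_nS(s_n)$, then $f_\gamma(s)=f_\gamma(t)$, and for any other $\gamma$ both values are $0$. This contradicts the injectivity of $h$. Steps 1 and 2 together give $(i)$.

\smallskip
\textit{Step 3: $\htte(T)\leq\omega_2$.} Suppose that $\htte(t)=\omega_2$. By Step 2 we can fix $\omega_1$ many indices $\gamma\in S(t)$. For each of them $f_\gamma$ is constant on some $[s_\gamma,t]$ with $s_\gamma<t$. Since $\omega_2$ is regular, some $s\in I\cap\hat t$ lies above all the $s_\gamma$. Then $S(s)$ is uncountable, contrary to Step 1.

\smallskip
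\textit{Step 4: $(ii)$ holds.} For $t\in R$ choose $r_t\in\ims(t)$ and, by Steps 1 and 2, an index $\gamma_t\in S(t)\setminus S(r_t)$. By Lemma \ref{functions}$(a)$ there is $a_t\in I$ with $a_t<t$ and $\gamma_t\in S(a_t)$. The map $t\mapsto a_t$ is countable-to-one. Indeed, the value of $a_t$ leaves countably many possibilities for $\gamma_t$ by Step 1, and the value of $\gamma_t$ leaves countably many possibilities for $t$ by Lemma \ref{functions}$(b)$. So there are $n_t\in\omega_0$ such that $t\mapsto(a_t,n_t)$ is injective.

Given $\alpha<\omega_2$, split $R\cap\Lev_\alpha(T)$ into at most $\omega_1$ pieces according to the value of $(\htte(a_t),n_t)\in\alpha\times\omega_0$. If $t\neq u$ lie in the same piece, then $a_t$ and $a_u$ are distinct points of one level, so the neighborhoods $V_{a_t}$ of $t$ and $V_{a_u}$ of $u$ are disjoint. Hence each piece is relatively discrete.
\end{proof}

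For the second statement we need one lemma. Its proof adapts the familiar way of making $\omega_1$ almost disjoint sets disjoint by deleting initial segments.

\begin{lem}\label{intervals}
Let $T$ be a tree of height less than $\omega_2$ that satisfies $(ii)$. Then there are a map $c:R\to\omega_1$ and points $b_t<t$, $t\in R$, such that for all distinct $t,u\in R$
\begin{equation}\tag{$*$}\label{star}
[b_t,t]\cap[b_u,u]\neq\emptyset\ \text{ and }\ c(u)\leq c(t)\quad\Longrightarrow\quad t<u.
\end{equation}
\end{lem}

\begin{proof}
The tree has at most $\omega_1$ levels. So by $(ii)$ there is $c:R\to\omega_1$ such that each fiber $A_\xi=c^{-1}(\xi)$ is a relatively discrete subset of a single level. For $t\in A_\xi$, the local base \eqref{base} provides $a_t<t$ with $V_{a_t}\cap A_\xi=\{t\}$. For fixed $\xi$, no two of the wedges $V_{a_u}$, $u\in A_\xi$, are nested, so they are pairwise disjoint. If $[a_t,t]$ meets $[a_u,u]$, then $t\in V_{a_u}$. Hence, for each $t\in R$, the set
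\begin{equation}\label{Ct}
C_t=\{u\in R: c(u)\leq c(t),\ [a_t,t]\cap[a_u,u]\neq\emptyset\}
\end{equation}
has at most one point in each $A_\xi$ with $\xi\leq c(t)$, and is therefore countable.

Since $\cf(t)=\omega_1$, we can choose $b_t\in[a_t,t)$ such that $b_t>t\wedge u$ for all $u\in C_t\setminus V_t$. If $t$ and $u$ satisfy the hypothesis of \eqref{star}, then $u\in C_t$ and $b_t\leq t\wedge u$. Thus $u\in V_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(2)$]
Take $c$ and $b_t$ from Lemma \ref{intervals}. For $s\in I$ define
\[
F_s=\{t\in R:b_t<s<t\},\qquad
U_s=V_s\setminus\bigcup_{t\in F_s}\ \bigcup_{r\in\ims(t)}V_r.
\]
In other words, $x\in U_s$ if and only if $s\leq x$ and no $t\in F_s$ satisfies $t<x$. By \eqref{star}, $F_s$ is a chain on which $c$ is strictly decreasing. Since chains are well-ordered, $F_s$ is finite. So $U_s$ is clopen by $(i)$, and the map
\[
h=(1_{U_s})_{s\in I}:T\to\R^I
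\]
is continuous. As $I$ is dense, the following two facts show that $T$ is Valdivia.

\smallskip
\textit{If $x\in I$, then $h(x)$ has countable support.} The support $\{s\in I:x\in U_s\}$ is a subset of $\hat x$. Suppose that it is uncountable, and let $t\leq x$ be the supremum of its first $\omega_1$ elements. Then $\cf(t)=\omega_1$, so $t<x$ and $t\in R$. One of these elements $s$ satisfies $b_t<s<t$. But then $t\in F_s$, so $x\notin U_s$, a contradiction.

\smallskip
\textit{The map $h$ is injective.} Let $x\neq y$. By symmetry we may assume that $x\wedge y<y$. Put $E=\{t\in R:x\wedge y<t<y\}$. If $E$ is empty, let $p=x\wedge y$. Otherwise let $p$ be a point of $E$ at which $c$ is least. Let $s$ be the immediate successor of $p$ in $\hat y$. Then $s\not\leq x$, so $x\notin U_s$.

Suppose that $y\notin U_s$ as well. Then some $t\in R$ satisfies $b_t<s<t<y$. Thus $t\in E$, and consequently $p\in E$ and $c(p)\leq c(t)$. Moreover $b_t\leq p<t$, so $p\in[b_t,t]\cap[b_p,p]$. Now \eqref{star} gives $t<p$, a contradiction. Hence $y\in U_s$ and $h(x)\neq h(y)$.
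\end{proof}

This completes the proof of Theorem \ref{main}. The same argument covers trees of height $\omega_2$ if $(ii)$ is replaced by the property found in Step 4.

\begin{cor}\label{allheights}
A tree $T$ is Valdivia if and only if $\htte(T)\leq\omega_2$, condition $(i)$ holds, and there is a countable-to-one map $t\mapsto a_t$ from $R$ to $T$ with $a_t<t$ for all $t\in R$.
\end{cor}

\begin{proof}
Necessity was shown in the proof of $(1)$. For the converse, join $t,u\in R$ by an edge when $[a_t,t]$ meets $[a_u,u]$. In that case $a_u\in\hat t$. Since $|\hat t|\leq\omega_1$, each vertex has at most $\omega_1$ neighbors, and so each connected component has at most $\omega_1$ vertices. Let $c:R\to\omega_1$ be injective on each component. Then the sets \eqref{Ct} are countable, and the last paragraph of the proof of Lemma \ref{intervals} gives \eqref{star}. The proof of $(2)$ used only \eqref{star} and $(i)$.
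\end{proof}

\begin{remark}
Problem 3.3 of \cite{Soma2} asks whether the converse of $(1)$ holds. It fails if there is an $\omega_2$-Aronszajn tree, as there is under the continuum hypothesis \cite{Specker}. This is a tree $A$ in the usual sense (chains need not have suprema) of height $\omega_2$, whose levels and chains have cardinality at most $\omega_1$. As usual, we may assume that points of limit height are determined by their sets of predecessors.

Let $T$ be the tree of downward closed chains of $A$, ordered by inclusion. It has height $\omega_2$. Its non-maximal points of height $\alpha$ are the sets $\{x\in A:x<a\}$ with $a\in\Lev_\alpha(A)$, so there is at least one and there are at most $\omega_1$ of them. This gives $(ii)$, and $(i)$ holds because each point of $R$ has exactly one immediate successor. Now let $a_t<t$ for all $t\in R$. The set $R$ meets every level $\alpha<\omega_2$ of cofinality $\omega_1$. By Fodor's pressing down lemma, $\htte(a_t)$ is the same for $\omega_2$ many $t$. The points $a_t$ are non-maximal, so $a_t$ itself is the same for $\omega_2$ many $t$. By Corollary \ref{allheights}, $T$ is not Valdivia. We do not know whether there is a counterexample in ZFC.
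\end{remark}

\section{Spaces of continuous functions on trees}

In \cite{Soma2} the next result is obtained from an isomorphism of $C(T)$ onto a sum of $1$-Plichko spaces. One can instead use the $\Sigma$-subspace determined by the indicators of wedges, a system also studied in \cite[Section 5]{Kalenda2}. The norming measures below are those of \cite[Proposition 4.4]{Soma2}.

\begin{thm}[{\cite[Theorem 4.3]{Soma2}}]
If a tree $T$ has height less than $\omega_1\cdot\omega_0$, then $C(T)$ is Plichko. More precisely, $C(T)$ is $(2n-1)$-Plichko if $\htte(T)\leq\omega_1\cdot n+1$ with $1\leq n<\omega_0$.
\end{thm}

\begin{proof}
The functions $1_{V_s}$, $s\in I$, have dense span, so
\[
\Lambda=\{\mu\in C(T)^*:\mu(V_s)=0\text{ for all but countably many }s\in I\}
\]
is a $\Sigma$-subspace. Fix $f\in C(T)$ and $x\in I$. Since $I$ is dense, it suffices to find $\mu\in\Lambda$ with $\mu(f)=f(x)$ and $\|\mu\|\leq2n-1$.

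Write $\htte(x)=\omega_1\cdot k+\beta$ with $k<n$ and $\beta<\omega_1$. For $0\leq j\leq k$ let $t_j$ be the point of $\hat x$ of height $\omega_1\cdot j$. For $1\leq j\leq k$, Lemma \ref{functions}$(a)$ gives $s_j\in[t_{j-1},t_j)$ with $f(s_j)=f(t_j)$. Consider the combination of Dirac measures
\[
\mu=\delta_x-\sum_{j=1}^k(\delta_{t_j}-\delta_{s_j}).
\]
Then $\mu(f)=f(x)$ and $\|\mu\|\leq2k+1\leq2n-1$. Finally, $s\mapsto\mu(V_s)$ is the indicator of the countable set $\hat x\setminus\bigcup_{j=1}^k(s_j,t_j]$, so $\mu\in\Lambda$.
\end{proof}

\end{document}
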